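\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{pr}[thr]{Proposition}
\newtheorem{co}[thr]{Corollary}
\newtheorem{lm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dt}[thr]{Definition}

\begin{document}

\title[The Newlander--Nirenberg theorem for principal bundles]{An elementary proof of the Newlander--Nirenberg theorem for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

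\begin{abstract}
Let $P$ be a smooth principal bundle over a complex manifold, whose structure group is any complex Lie group, and let $J$ be a bundle almost complex structure on $P$ of H\"older class $\mathcal{C}^\kappa$, $\kappa\in(0,+\infty]\setminus\mathbb{N}$. Using the $\bar\partial$-Neumann problem, A.~Teleman proved that $P$ has local $J$-pseudo-holomorphic sections of class $\mathcal{C}^{\kappa+1}$ exactly when the obstruction form $\mathfrak{f}_J$ vanishes.

We give a short proof, which treats all dimensions and all these exponents at once. Existence follows from the one-variable Cauchy transform and the contraction principle, applied to continuous maps with continuous $\bar\partial$. This part only requires $J$ to be continuous. The H\"older class is recovered afterwards from the regularity of the Newtonian potential.
\end{abstract}

\maketitle

\tableofcontents

\noindent{\bf Notations:} $G$ is a complex Lie group. Its Lie algebra $\g$ carries a norm such that $|[a,b]|\leq|a|\,|b|$, and $\End(\g)$ carries the operator norm. The classes $\cC^\kappa=\cC^{[\kappa],\kappa-[\kappa]}$ are understood locally, and derivatives of continuous functions are taken in the sense of distributions. On $\C^n$ we put $\bp_j=\partial/\partial\bar z_j$. For a $(0,1)$-form $\beta=\sum\beta_j\,d\bar z_j$ we put $(\bp\beta)_{jk}=\bp_j\beta_k-\bp_k\beta_j$.

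\section{Introduction}

By the theorem of Newlander and Nirenberg \cite{NN}, an almost complex manifold has holomorphic coordinates as soon as its $(0,1)$-vector fields are closed under brackets. The counterpart for smooth bundles goes back to Koszul and Malgrange \cite{KM}. Proofs for vector bundles can also be found in \cite[section 2.2.2]{DK} and, in infinite rank, in \cite[section 6]{DP}. Sobolev connections on K\"ahler surfaces are treated in \cite{PR}.

This article concerns the H\"older version for principal bundles. Let $p:P\to U$ be a $\cC^\infty$ principal $G$-bundle over a complex manifold. An almost complex structure $J$ on $P$ is called a \emph{bundle almost complex structure} (bundle ACS) when both $p$ and the action $P\times G\to P$ are pseudo-holomorphic. It has an obstruction form $\fg_J$, of type $(0,2)$ with values in $\Ad(P)$, whose coefficients are distributions if $J$ is not differentiable (see section \ref{local}). Our goal is a simple proof of the main result of \cite{Te}:

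\begin{thr}[{Teleman \cite[Theorem 1.2]{Te}}]\label{main}
Let $\kappa\in(0,+\infty]\setminus\N$. For a bundle ACS $J$ of class $\cC^\kappa$ on $P$, these two properties are equivalent:
\begin{enumerate}
\item $\fg_J=0$.
\item Every point of $U$ has an open neighborhood over which $P$ admits a $J$-pseudo-holomorphic section of class $\cC^{\kappa+1}$.
\end{enumerate}
\end{thr}

As in \cite{Te}, one obtains a holomorphic reduction of the underlying $\cC^{\kappa+1}$ bundle:

\begin{co}\label{reduction}
If these properties hold, all $J$-pseudo-holomorphic local sections of class $\cC^1$ are of class $\cC^{\kappa+1}$, and the transition maps between them are holomorphic.
\end{co}

In a trivialization, $J$ is described by a $\g$-valued $(0,1)$-form $\alpha$, and $\fg_J$ by
$$F(\alpha):=\bp\alpha+\tfrac12[\alpha\wedge\alpha].$$
Pseudo-holomorphic sections correspond to the $G$-valued maps $f$ for which
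\begin{equation}\label{action}
\alpha\cdot f:=\Ad_{f^{-1}}\alpha+f^{-1}\bp f
\end{equation}
vanishes. Here $f^{-1}\bp f$ is the $(0,1)$-part of the pull-back of the left Maurer--Cartan form, so $G$ need not be a matrix group. Call a continuous map \emph{admissible} if its $\bp$ is continuous too (see section \ref{gauge}). We will deduce Theorem \ref{main} from a statement in which no H\"older condition occurs:

\begin{thr}\label{continuous}
Let $\alpha$ be a continuous $\g$-valued $(0,1)$-form near $0\in\C^n$ with $F(\alpha)=0$. Then $\alpha\cdot f=0$ near $0$ for some admissible $G$-valued map $f$.
\end{thr}

The scheme of the proof is the one used for smooth forms in \cite{KM}, \cite{DK}, \cite{DP}, modeled on the Dolbeault--Grothendieck lemma: the components of $\alpha$ are removed one at a time by gauge transformations. As in \cite{DK}, each step uses a dilation, a cut-off and the Cauchy transform. In finite regularity this scheme appears to lose a derivative at every step, because solving an equation in $z_m$ gains nothing in the other variables, while \eqref{action} differentiates the solution in all of them.

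Our observation is that the loss disappears in the norm $\sup|\beta|+\sup|\bp\beta|$. The equation $F(\alpha)=0$ makes this norm of $\alpha$ locally finite. The norm is submultiplicative, and the Cauchy transform is bounded for it as an operator from $(0,1)$-forms to functions (Lemma \ref{cauchy}). Each step is then a single application of the contraction principle. The ingredients are classical: continuous forms with continuous $\bp$ are customary in the theory of integral formulas \cite{HL}, and the identity in Lemma \ref{cauchy} is the computation behind the Dolbeault--Grothendieck lemma (compare \cite[section 2.3]{Ho}, \cite{Ni}). The substitution $f=e^u$, and the use of smooth approximation to prove (2)$\Rightarrow$(1), are taken from \cite{Te}.

For comparison, the only earlier proof of Theorem \ref{main} that we know is the one in \cite{Te}. For $n\geq2$ it uses the $\bp$-Neumann operator of a strictly pseudoconvex domain, its H\"older estimates up to the boundary \cite{BGS}, and a Kuranishi-type map. It has a separate argument for $n=1$, and appeals to \cite{NN} for $\kappa=+\infty$. None of this is needed here. Unlike the smooth proofs, we also have no differentiable dependence on parameters to establish. Beyond the Cauchy--Pompeiu formula, we only quote the textbook facts on the Laplacian stated in the Appendix, and these play no role in Theorem \ref{continuous}. The auxiliary results of \cite{Te} on prescribed domains are neither used nor reproved.

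\section{Bundle almost complex structures and gauge transformations}

\subsection{The local form of a bundle ACS}\label{local}

We first recall the standard translation into forms (compare \cite[section 4]{La}, \cite[section 2]{Te}). A smooth section $\tau$ over a coordinate domain $W\subset U$ identifies $P|_W$ with $W\times G$. Using right translations, write the tangent vectors at $(x,g)$ as $(v,\xi g)$ with $\xi\in\g$. A bundle ACS $J$ of class $\cC^\kappa$ is right invariant, projects to the complex structure of $W$, and restricts to that of $G$ on the fibers. Hence
$$J(v,\xi g)=\big(iv,\,(i\xi+2i\alpha(v))g\big)$$
for a unique $\g$-valued $1$-form $\alpha=\alpha^\tau_J$ of class $\cC^\kappa$ on $W$. The relation $J^2=-\mathrm{id}$ says that $\alpha$ has type $(0,1)$.

Let $f\in\cC^1(W,G)$ and $\omega=df\,f^{-1}$. The section $\tau f$ is pseudo-holomorphic if and only if $\omega(iv)=i\omega(v)+2i\alpha(v)$ for all $v$, that is, $\alpha+\omega^{0,1}=0$. Applying $\Ad_{f^{-1}}$ we get
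\begin{equation}\label{sections}
\tau f\text{ is $J$-pseudo-holomorphic}\iff\alpha\cdot f=0.
\end{equation}

The condition $\fg_J=0$ means that the distribution $F(\alpha_J^\tau)$ vanishes for every $\tau$ \cite[Definition 3.3]{Te}. In components,
\begin{equation}\label{flat}
F(\alpha)_{jk}=(\bp\alpha)_{jk}+[\alpha_j,\alpha_k]=0.
\end{equation}
For $\kappa>1$ this is the usual involutivity condition. Indeed, $T^{0,1}_{P,J}$ is spanned by the vertical $(0,1)$-vectors and the fields $Z_j=\bp_j-(\alpha_jg)^{1,0}$, and $[Z_j,Z_k]=-(F(\alpha)_{jk}\,g)^{1,0}$.

\subsection{Admissible gauge transformations}\label{gauge}

\begin{dt}
A function or $(0,q)$-form $\beta$ on an open set $W\subset\C^n$, with values in a finite dimensional complex vector space, is \emph{admissible} if $\beta$ and $\bp\beta$ are continuous.
\end{dt}

The mollifications $\beta^\varepsilon$ of an admissible $\beta$ satisfy
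\begin{equation}\label{mollify}
\beta^\varepsilon\to\beta,\qquad\bp\beta^\varepsilon=(\bp\beta)^\varepsilon\to\bp\beta\qquad\text{locally uniformly.}
\end{equation}
Passing to the limit, we see that products of admissible forms are admissible and obey the Leibniz rule. Likewise, if $u$ is an admissible function and $\phi$ is \emph{holomorphic} near its image, then $\phi\circ u$ is admissible and
$$\bp(\phi\circ u)=\phi'(u)\,\bp u.$$
We can therefore define admissible maps $f:W\to G$, and the continuous form $f^{-1}\bp f$, using any holomorphic charts of $G$. Since multiplication and inversion are holomorphic, these maps form a group, which contains $\cC^1(W,G)$. The chain rule gives $(fh)^{-1}\bp(fh)=\Ad_{h^{-1}}(f^{-1}\bp f)+h^{-1}\bp h$. So \eqref{action} is a right action of this group on the continuous $\g$-valued $(0,1)$-forms.

\begin{lm}\label{invariance}
Let $\alpha$ be continuous with $F(\alpha)=0$. Then $\alpha$ is admissible, and $F(\alpha\cdot f)=0$ for every admissible $f:W\to G$.
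\end{lm}

\begin{proof}
The form $\bp\alpha=-\frac12[\alpha\wedge\alpha]$ is continuous, which is the first claim. The second is local, so we may mollify $\alpha$ and, in a holomorphic chart of $G$, also $f$. For these smooth data, the $(0,2)$-part of the transformation rule for the curvature of a connection reads
$$F(\alpha^\varepsilon\cdot f^\varepsilon)=\Ad_{(f^\varepsilon)^{-1}}F(\alpha^\varepsilon).$$
By \eqref{mollify}, $F(\alpha^\varepsilon)\to0$ and $\alpha^\varepsilon\cdot f^\varepsilon\to\alpha\cdot f$ locally uniformly. Thus, as distributions, the right side tends to $0$ and the left side to $F(\alpha\cdot f)$.
\end{proof}

Finally we write our equation in exponential coordinates. The Taylor series $t/(1-e^t)=\sum_{k\geq0}c_kt^k$ converges for $|t|<2\pi$. Put
$$M(a):=\sum_{k\geq0}c_k(\ad a)^k\quad(a\in\g,\ |a|<2\pi),\qquad L:=\sum_{k\geq0}(k+1)|c_k|<\infty.$$
Let $u:W\to\g$ be admissible with $|u|\leq1$. The formula for the differential of the exponential map \cite[Chapter II, Theorem 1.7]{He} gives
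$$\alpha\cdot e^u=\Ad_{e^{-u}}\Big(\alpha+\frac{e^{\ad u}-1}{\ad u}\,\bp u\Big)=\Ad_{e^{-u}}\big(\alpha-M(u)^{-1}\bp u\big).$$
Consequently, for each index $j$,
\begin{equation}\label{exp}
(\alpha\cdot e^u)_j=0\iff\bp_ju=M(u)\alpha_j.
\end{equation}

\section{The Newlander--Nirenberg theorem for continuous and H\"older structures}

\subsection{The continuous case}

Let $D\subset\C$ be the open unit disc. For a function or $(0,q)$-form $\beta=\sum_I\beta_I\,d\bar z_I$ on $D^n$, the sum being over increasing multi-indices, put
$$\|\beta\|_0:=\sum_I\sup_{D^n}|\beta_I|,\qquad\|\beta\|:=\|\beta\|_0+\|\bp\beta\|_0.$$
Let $\cB^q(V)$ be the space of admissible $V$-valued $(0,q)$-forms with $\|\beta\|<\infty$. It is complete, because distributional derivatives commute with uniform limits. By the Leibniz rule, $\cB^0(\End\g)$ is a Banach algebra and
\begin{equation}\label{product}
\|A\beta\|\leq\|A\|\,\|\beta\|\qquad\text{for }A\in\cB^0(\End\g),\ \beta\in\cB^1(\g).
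\end{equation}
For $u,v$ in the closed unit ball of $\cB^0(\g)$ we have $\|(\ad u)^k\|\leq1$ and $\|(\ad u)^k-(\ad v)^k\|\leq k\|u-v\|$ in this algebra, so
\begin{equation}\label{lipschitz}
\|M(u)\|\leq L,\qquad\|M(u)-M(v)\|\leq L\|u-v\|.
\end{equation}

Fix $m\in\{1,\dots,n\}$, and a function $\chi\in\cC_c^\infty(D)$ equal to $1$ near $0$, which we view as a function of $z_m$. Let $h$ be bounded and continuous on $D^n$, and zero for $z_m\notin\supp\chi$. Its Cauchy transform in the $m$-th variable is
$$Th(z):=\frac1\pi\int_D\frac{h(z_1,\dots,z_{m-1},\zeta,z_{m+1},\dots,z_n)}{z_m-\zeta}\,d\lambda(\zeta),$$
where $\lambda$ is Lebesgue measure. This is a convolution in $z_m$ with the kernel $1/(\pi\zeta)$, whose $L^1$-norm on $\{|\zeta|<2\}$ equals $4$. So $Th$ is continuous on $D^n$ and $\|Th\|_0\leq4\|h\|_0$.

\begin{lm}\label{cauchy}
Let $\beta\in\cB^1(\g)$ vanish for $z_m\notin\supp\chi$. Then
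\begin{equation}\label{identity}
\bp_j(T\beta_m)=\beta_j+T\big((\bp\beta)_{jm}\big)\qquad\text{for }1\leq j\leq n.
\end{equation}
In particular $T\beta_m\in\cB^0(\g)$ and $\|T\beta_m\|\leq5\|\beta\|$.
\end{lm}

\begin{proof}
On smooth functions with compact support in $z_m$, the convolution $T$ commutes with all derivatives, and $T\bp_mh=h$ by the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Ho}. For smooth $\beta$ this gives
$$\bp_jT\beta_m=T\bp_j\beta_m=T\big(\bp_m\beta_j+(\bp\beta)_{jm}\big)=\beta_j+T\big((\bp\beta)_{jm}\big).$$
In general, apply this to $\beta^\varepsilon$ and let $\varepsilon\to0$. This is legitimate because, by the support condition, the convergence in \eqref{mollify} is uniform in $z_m\in D$, locally uniformly in the other variables. Finally, \eqref{identity} yields $\|T\beta_m\|\leq4\|\beta\|_0+\|\beta\|_0+4\|\bp\beta\|_0$.
\end{proof}

\begin{pr}\label{step}
Let $\alpha$ be continuous near $0\in\C^n$, with $F(\alpha)=0$ and $\alpha_j=0$ for $j<m$. Then there is an admissible $G$-valued map $f$ near $0$ such that $(\alpha\cdot f)_j=0$ for $j\leq m$.
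\end{pr}

\begin{proof}
By Lemma \ref{invariance}, $\alpha$ is admissible. The statement is invariant under pull-back by a dilation $z\mapsto rz$, which replaces $\alpha_j(z)$ by $r\alpha_j(rz)$ and $(\bp\alpha)_{jk}(z)$ by $r^2(\bp\alpha)_{jk}(rz)$. Taking $r>0$ small, we may assume that
$$\alpha\in\cB^1(\g),\qquad\|\chi\alpha\|\leq\frac1{10L}.$$
On the non-empty closed set
$$S:=\{u\in\cB^0(\g)\mid\|u\|\leq1,\ \bp_ju=0\text{ for }j<m\}$$
define
$$\Psi(u):=T\big(M(u)\chi\alpha_m\big).$$
Lemma \ref{cauchy}, \eqref{product} and \eqref{lipschitz} give
$$\|\Psi(u)\|\leq\tfrac12,\qquad\|\Psi(u)-\Psi(v)\|\leq\tfrac12\|u-v\|.$$

Let $u\in S$, $\beta=M(u)\chi\alpha$ and $j<m$. We have $\alpha_j=0$, hence $(\bp\alpha)_{jm}=0$ by \eqref{flat}. We also have $\bp_j(M(u)\chi)=0$. The Leibniz rule therefore gives $(\bp\beta)_{jm}=0$, an equality which is trivially true for $j=m$ as well. So \eqref{identity} becomes
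$$\bp_j\Psi(u)=M(u)\chi\alpha_j\qquad\text{for }j\leq m.$$
The right side is zero for $j<m$. Thus $\Psi$ maps $S$ into itself and, being a contraction, has a fixed point $u\in S$. Near $0$, where $\chi=1$, this fixed point satisfies $\bp_ju=M(u)\alpha_j$ for $j\leq m$. By \eqref{exp} we can take $f=e^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
Apply Proposition \ref{step} for $m=1,\dots,n$ in turn, each time replacing $\alpha$ by $\alpha\cdot f_m$, where $f_m$ is the map just obtained. The new form is continuous and, by Lemma \ref{invariance}, still satisfies $F=0$, so the next step applies. After $n$ steps the form is zero near $0$. Take $f=f_1\cdots f_n$.
\end{proof}

\subsection{The H\"older case}

\begin{pr}\label{regularity}
Let $\alpha$ be of class $\cC^\kappa$ with $\kappa\in(0,+\infty]\setminus\N$. Then every admissible solution $f$ of $\alpha\cdot f=0$ is of class $\cC^{\kappa+1}$.
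\end{pr}

\begin{proof}
It suffices to treat finite $\kappa$. Near a given point $x$, write $f=e^uf(x)$ with $u$ admissible and $|u|\leq1$. Then $\alpha\cdot e^u=0\cdot f(x)^{-1}=0$, so by \eqref{exp}
$$\bp u=M(u)\alpha.$$
Put $\nu=\kappa-[\kappa]\in(0,1)$. Lemma \ref{elliptic}\,(1) gives $u\in\cC^\nu$. If $u\in\cC^s$ for a non-integer $s\in(0,\kappa]$, then $M(u)\alpha\in\cC^s$, so $u\in\cC^{s+1}$ by Lemma \ref{elliptic}\,(2). Use this for $s=\nu,\nu+1,\dots,\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be any smooth local section, let $x$ be a point of its domain, and put $\alpha=\alpha^\tau_J$.

(1)$\Rightarrow$(2): We have $F(\alpha)=0$, so Theorem \ref{continuous} gives an admissible $f$ with $\alpha\cdot f=0$ near $x$. The section $\tau f$ is of class $\cC^{\kappa+1}$ by Proposition \ref{regularity}, and $J$-pseudo-holomorphic by \eqref{sections}.

(2)$\Rightarrow$(1): Write the given section near $x$ as $\tau f$. The map $f$ is of class $\cC^1$, hence admissible, and $\alpha=0\cdot f^{-1}$ by \eqref{sections}. Lemma \ref{invariance}, applied to the zero form, gives $F(\alpha)=0$ near $x$.
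\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
The first claim follows from \eqref{sections} and Proposition \ref{regularity}. If $\tau f$ and $\tau fh$ are both pseudo-holomorphic, then $h^{-1}\bp h=0\cdot h=\alpha\cdot(fh)=0$, so $h$ is holomorphic.
\end{proof}

\section{Appendix}

\subsection{Interior regularity for \texorpdfstring{$\bp$}{d-bar}}

For a compactly supported continuous function $h$ on $\R^{2n}$, let $Nh$ be its Newtonian potential, normalized by $\Delta Nh=h$. We use Weyl's lemma (harmonic distributions are smooth) and two classical facts \cite[Theorems 10.2 and 10.3]{LL}:
\begin{enumerate}
\item[(a)] $Nh\in\cC^{1+\nu}$ for every $\nu\in(0,1)$.
\item[(b)] If $h\in\cC^s$ with $s\in(0,+\infty)\setminus\N$, then $Nh\in\cC^{s+2}$.
\end{enumerate}
They have the following well-known consequence.

\begin{lm}\label{elliptic}
Let $u$ be an admissible function on an open subset of $\C^n$.
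\begin{enumerate}
\item $u\in\cC^\nu$ for every $\nu\in(0,1)$.
\item If $\bp u\in\cC^s$ with $s\in(0,+\infty)\setminus\N$, then $u\in\cC^{s+1}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\rho$ be a smooth function, compactly supported in the domain of $u$ and equal to $1$ near a given point $x$. Put
$$w:=4\sum_{j=1}^n\frac{\partial}{\partial z_j}N(\rho\,\bp_ju).$$
Since $\Delta=4\sum_j\frac{\partial}{\partial z_j}\bp_j$, the difference $u-w$ is harmonic, hence smooth, near $x$. By (a) we have $w\in\cC^\nu$. Under the hypothesis of (2), (b) gives $w\in\cC^{s+1}$.
\end{proof}

\begin{thebibliography}{BGS}

\bibitem[BGS]{BGS} R.~Beals, P.~Greiner, N.~Stanton, \emph{$L^p$ and Lipschitz estimates for the $\bar\partial$-equation and the $\bar\partial$-Neumann problem}, Math. Ann. 277 (1987), 185--196.

\bibitem[DP]{DP} T.~Delzant, P.~Py, \emph{K\"ahler groups, real hyperbolic spaces and the Cremona group}, Compos. Math. 148 (2012), 153--184; arXiv:1012.1585.

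\bibitem[DK]{DK} S.~K.~Donaldson, P.~B.~Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem[He]{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[HL]{HL} G.~M.~Henkin, J.~Leiterer, \emph{Theory of Functions on Complex Manifolds}, Birkh\"auser, 1984.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[KM]{KM} J.-L.~Koszul, B.~Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem[La]{La} M.~Laubinger, \emph{Complex structures on principal bundles}, arXiv:0708.3261.

\bibitem[LL]{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem[NN]{NN} A.~Newlander, L.~Nirenberg, \emph{Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.

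\bibitem[Ni]{Ni} H.~K.~Nickerson, \emph{On the complex form of the Poincar\'e lemma}, Proc. Amer. Math. Soc. 9 (1958), 183--188.

\bibitem[PR]{PR} A.~P\u{a}unoiu, T.~Rivi\`ere, \emph{Weak holomorphic structures over K\"ahler surfaces}, arXiv:1910.13168.

\bibitem[Te]{Te} A.~Teleman, \emph{The Newlander--Nirenberg theorem for principal bundles}, arXiv:2308.13239.

\end{thebibliography}

\end{document}
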